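\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\CC{\mathbb{C}}
\def\f{\mathbf{f}}
\DeclareMathOperator{\dlog}{dlog}

\title{A global formula for the Weil-Petersson form on an acyclic cluster variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller proved, by a local argument, that the Weil-Petersson form of an acyclic
cluster algebra is a regular K\"ahler 2-form. We give a shorter proof, which
consists of writing the form without poles.
\end{abstract}

\maketitle

\section{Introduction}

The variety attached to a cluster algebra \cite{FZ02} contains one algebraic
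torus for each cluster. On the union of these tori, Gekhtman, Shapiro and
Vainshtein \cite{GSV05} constructed a 2-form $\omega$, named after the
Weil-Petersson form of Teichm\"uller theory. Its defining expression has poles
along the boundary of a torus, and the points lying in no torus may be singular.

Muller \cite{Mul11} showed that, for an acyclic cluster algebra, $\omega$
nevertheless extends to a K\"ahler 2-form on the whole variety. His proof works
one point at a time. It determines which variables of a cluster can vanish
together at the point, regroups the terms of $\omega$ accordingly, solves for
each group in the local ring, and then passes from local to global regularity.
It yields no global expression, and the lack of one is noted in
\cite[\S5.2, \S6.3]{Mul11} and again in \cite[\S4]{Mul13}, where the locally
acyclic case is deduced from the acyclic one. Other constructions apply to
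certain smooth varieties; see \cite[Lemma 5.3]{HS26} for principal coefficients
and \cite{CGG22} for braid varieties.

Here we prove Muller's theorem by a single identity (Theorem \ref{thm: Main}).
Each mutation $f_i\mapsto f_i'$ supplies a regular form, essentially
$df_i\wedge df_i'$. Adding a suitable combination of these to $\omega$ multiplies
each term of $\omega$ by a factor which is visibly divisible by the denominator
of that term. No points, local rings or gluing are involved, and the result is an
explicit global expression. The argument occupies Section \ref{sec: Reg}; the
sections before it are background.

Both ingredients have precedents. The exchange relation is differentiated in the
same way in \cite[\S5.2]{Mul11}, and Lemma \ref{lemma: Inverse} is a constructive
counterpart of the fact that adjacent variables of an acyclic seed have no common
zero \cite[\S3.2]{Mul11}. The elements $z_j$ in that lemma are, up to frozen
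factors and orientation conventions, the projective cluster variables of Baur and
Nasr-Isfahani \cite{BN20}. We use none of these results. The new step is the
identity \eqref{eqn: Main} with the factorization \eqref{eqn: Factor}.

The last section evaluates the formula for the examples of \cite{Mul11}.

\section{Cluster Algebras}

We fix notation, following the conventions of \cite{Mul11}.

\subsection{Cluster algebras}

Let $K$ be a field of rational functions in $n$ variables over $\CC$, and let
$m\leq n$. A \textbf{seed} $(B,\f)$ consists of a \textbf{cluster}
$\f=(f_1,\dots,f_n)$ of free generators of $K$ and an integral $m\times n$ matrix
$B$ which is \emph{skew-symmetrizable}: there are positive integers $D_i$ with
$D_iB_{ij}=-D_jB_{ji}$ for $i,j\leq m$. Write $[b]_+=\max(b,0)$.
\textbf{Mutation} at $k\leq m$ replaces $f_k$ by the element $f_k'$ with
\begin{equation}\label{eqn: Exchange}
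f_kf_k'=M_k^++M_k^-,\qquad M_k^\pm:=\prod_j f_j^{[\pm B_{kj}]_+}.
\end{equation}
It negates row and column $k$ of $B$, and adds
$[B_{ik}]_+[B_{kj}]_+-[-B_{ik}]_+[-B_{kj}]_+$ to every other entry $B_{ij}$.
The variables $f_{m+1},\dots,f_n$ never change, and are called \textbf{frozen}.

\begin{defn}
The \textbf{cluster algebra} $\A\subset K$ is generated over $\CC$ by the
inverses of the frozen variables and by all clusters reachable from $(B,\f)$
through mutations.
\end{defn}

\subsection{Acyclic cluster algebras}

A seed is \textbf{acyclic} if the graph on $\{1,\dots,m\}$ with an arrow $i\to j$
whenever $B_{ij}>0$ has no directed cycle. Equivalently, these indices can be
renumbered so that
\begin{equation}\label{eqn: Order}
B_{ij}\geq 0\geq B_{ji}\qquad\text{for } i<j\leq m.
\end{equation}
A cluster algebra is \textbf{acyclic} if one of its seeds is.

\section{Cluster Varieties and K\"ahler Forms}

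This section says what it means for a form to extend. The two results it quotes
serve only to translate the algebraic statement into geometry.

\subsection{Cluster varieties}

An acyclic $\A$ is finitely generated \cite[Corollary 1.21]{BFZ05}, and its
\textbf{cluster variety} is the affine variety $\X$ with coordinate ring $\A$.
Every cluster satisfies $\A\subset\CC[f_1^{\pm1},\dots,f_n^{\pm1}]$
\cite[Theorem 3.1]{FZ02}. The locus $f_1\cdots f_n\neq0$ in $\X$ is therefore a
torus, the \textbf{cluster torus} of $\f$.

\subsection{K\"ahler forms}

For a commutative $\CC$-algebra $R$, let $\Omega^2(R)$ be the second exterior
power of its module of K\"ahler differentials. Elements of $\Omega^2(K)$ are
\textbf{rational 2-forms}. Such a form is a \textbf{regular K\"ahler 2-form} if
it lies in the image of $\Omega^2(\A)$, that is, if it is a sum of terms
$a\,db\wedge dc$ with $a,b,c\in\A$.

The 2-forms on a torus are a free module, and so they embed in $\Omega^2(K)$.
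Hence any element of $\Omega^2(\A)$ lifting a rational form agrees with that form
on every cluster torus.

\section{The Weil-Petersson Form}

We recall the definition of $\omega$, and then remove its poles. Throughout,
$\dlog f$ means $df/f$.

\subsection{The definition of $\omega$}

\begin{defn}\label{defn: WP}
A \textbf{Weil-Petersson form} is a rational 2-form
\[ \omega=\sum_{1\leq i<j\leq n}W_{ij}\,\dlog f_i\wedge\dlog f_j,\]
where $W$ is a skew-symmetric $n\times n$ matrix of constants, and there are
constants $D_1,\dots,D_m$ such that $W_{ij}=D_iB_{ij}$ for all $i\leq m$ and all
$j$.
\end{defn}

The usual choice takes the $D_i$ to be the skew-symmetrizing integers. We allow
any constants, and any entries $W_{ij}$ between frozen indices, as is done for
the GSV forms of \cite{LS22}. The seed plays no role in the definition. This is
\cite[Theorem 2.1]{GSV05} for skew-symmetric matrices, and we repeat the
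calculation in our generality.

\begin{lemma}\label{lemma: Seed}
A form which has the above shape in one seed of $\A$ has it in every seed, with
the same $D_i$.
\end{lemma}
\begin{proof}
Mutate at $k$, and put $\theta=\dlog(M_k^+/M_k^-)=\sum_jB_{kj}\dlog f_j$. The
terms of $\omega$ involving $f_k$ add up to $D_k\dlog f_k\wedge\theta$. By
\eqref{eqn: Exchange},
\begin{equation}\label{eqn: Mutate}
\dlog f_k=-\dlog f_k'+\dlog M_k^-+\frac{M_k^+}{M_k^++M_k^-}\,\theta,
\end{equation}
so these terms equal
$-D_k\dlog f_k'\wedge\theta+D_k\dlog M_k^-\wedge\dlog M_k^+$. Thus row and column
$k$ of $W$ are negated, and every other $W_{ij}$ increases by
\[D_k\big([-B_{ki}]_+[B_{kj}]_+-[B_{ki}]_+[-B_{kj}]_+\big).\]
For $i\leq m$ we have $D_k[\mp B_{ki}]_+=D_i[\pm B_{ik}]_+$, so this is $D_i$
times the increase of $B_{ij}$.
\end{proof}

\begin{rem}
The sum displayed in \cite[\S5.1]{Mul11} omits the weights $D_i$, and the
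examples there are the case $D_i=1$ of Definition \ref{defn: WP}. In general the
weights are forced. For an arbitrary constant skew-symmetric $W$, put
$\sigma=\sum_jW_{kj}\dlog f_j$. If row $k$ of $B$ is nonzero, then by
\eqref{eqn: Mutate} the coefficients stay constant after mutation at $k$ only if
$\theta\wedge\sigma=0$, which says that row $k$ of $W$ is a multiple of row $k$
of $B$. So Definition \ref{defn: WP} covers every normalization of that sum which
is independent of the seed.
\end{rem}

\subsection{Regularity of $\omega$}\label{sec: Reg}

Let $\A$ be acyclic, and work in a seed satisfying \eqref{eqn: Order}. For
$i\leq m$, set
\[ U_i:=\prod_{i<j\leq n}f_j^{B_{ij}},\qquad V_i:=\prod_{j<i}f_j^{-B_{ij}}.\]
Only frozen variables can have negative exponents here, so $U_i,V_i\in\A$.
Dividing the exchange relation \eqref{eqn: Exchange} by the frozen part of
$M_i^-$ gives
\begin{equation}\label{eqn: UV}
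f_ig_i=U_i+V_i,
\end{equation}
where $g_i\in\A$ is $f_i'$ divided by that frozen monomial. From the definitions,
\begin{equation}\label{eqn: Divide}
f_j\mid U_i\ \text{ and }\ f_i\mid V_j
\qquad\text{whenever } i<j\leq m\text{ and }B_{ij}\neq0.
\end{equation}
All divisibilities and congruences are taken in $\A$.

\begin{lemma}\label{lemma: Inverse}
For each $j\leq m$ there is an $a_j\in\A$ such that $f_j$ divides both
$1+a_jU_j$ and $1-a_jV_j$.
\end{lemma}
\begin{proof}
By induction, $z_i:=(1+a_iU_i)/f_i$ lies in $\A$ for all $i<j$. Set
$a_j:=\prod_{i<j}z_i^{-B_{ji}}$, so that $a_1=1$. By \eqref{eqn: UV} and
\eqref{eqn: Divide},
\[ -a_jU_j\equiv a_jV_j=\prod_{i<j}(1+a_iU_i)^{-B_{ji}}\equiv1\pmod{f_j}.
\qedhere\]
\end{proof}

For $j>m$, put $a_j=U_j=V_j=0$. The conclusion of the lemma then holds for these
$j$ too, because $f_j$ is a unit.

\begin{thm}\label{thm: Main}
Every Weil-Petersson form $\omega$ of an acyclic cluster algebra $\A$ is a
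regular K\"ahler 2-form. Explicitly,
\begin{equation}\label{eqn: Main}
\omega=-\sum_{i\leq m}D_ia_i\,df_i\wedge dg_i
+\sum_{i<j}W_{ij}\,\frac{1+a_iU_i-a_jV_j}{f_if_j}\,df_i\wedge df_j,
\end{equation}
and all coefficients in this expression lie in $\A$.
\end{thm}
\begin{proof}
Let $\omega_{ij}=\omega_{ji}:=W_{ij}\dlog f_i\wedge\dlog f_j$, so that
$\omega=\sum_{i<j}\omega_{ij}$. Differentiating \eqref{eqn: UV} and wedging on
the left with $D_i\dlog f_i$ gives
\[ D_i\,df_i\wedge dg_i=U_i\sum_{j>i}\omega_{ij}-V_i\sum_{j<i}\omega_{ij}.\]
Multiply by $a_i$, sum over $i\leq m$, and add $\omega$:
\[ \omega+\sum_{i\leq m}D_ia_i\,df_i\wedge dg_i
=\sum_{i<j}(1+a_iU_i-a_jV_j)\,\omega_{ij}.\]
This is \eqref{eqn: Main}. Now let $i<j$ with $W_{ij}\neq0$, and write
\begin{equation}\label{eqn: Factor}
1+a_iU_i-a_jV_j=(1+a_iU_i)(1-a_jV_j)+a_ia_jU_iV_j.
\end{equation}
The first summand is divisible by $f_if_j$ by Lemma \ref{lemma: Inverse}. The
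second is zero if $j>m$, and is divisible by $f_if_j$ by \eqref{eqn: Divide}
otherwise.
\end{proof}

\begin{rem}
For mutable $i<j$ with $B_{ij}\neq0$, the fraction in \eqref{eqn: Main} equals
\[ z_i(z_j-a_jg_j)+a_ia_j\,(U_i/f_j)(V_j/f_i),\]
and for $i\leq m<j$ it equals $z_if_j^{-1}$. The recursion in Lemma
\ref{lemma: Inverse} expresses these as integer polynomials in the $f_k$, the
$g_k$ and the inverses of the frozen variables. When $W$ and the $D_i$ are
integral, the formula and its proof are therefore valid over $\mathbb{Z}$ and
over any field.
\end{rem}

On a smooth variety, K\"ahler forms are ordinary algebraic differential forms.

\begin{coro}
On a smooth acyclic cluster variety $\X$, the form $\omega$ is the restriction of
a differential 2-form defined on all of $\X$.
\end{coro}

\section{Examples}

We write out \eqref{eqn: Main} in three cases, and then see where the argument
stops for a cluster algebra which is not acyclic.

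\subsection{The open double Bruhat cell in $SL_2(\CC)$}

Take $B=\begin{bmatrix}0&1&1\end{bmatrix}$ with cluster $(x,c_1,c_2)$, so that
$xx'=c_1c_2+1$ and $\omega=\dlog x\wedge\dlog(c_1c_2)$. The recursion gives
$a_1=1$, and
\[ \omega=-dx\wedge dx'+x'\,dx\wedge\dlog(c_1c_2).\]
Any other choice satisfying Lemma \ref{lemma: Inverse} may be used. With
$a_1=-(c_1c_2)^{-1}$ we recover the expression
$\omega=(c_1c_2)^{-1}dx\wedge dx'$ of \cite[\S6.1]{Mul11}.

\subsection{Finite type: $A_m$}

Take $n=m$, $D_i=1$ and $B_{i,i+1}=-B_{i+1,i}=1$, with all other entries zero.
Then $a_i=z_{i-1}$, where the $z_i$ are the continuants
\[ z_{-1}=0,\qquad z_0=1,\qquad z_i=f_i'z_{i-1}-z_{i-2}.\]
Since $1+a_iU_i=f_iz_i=a_{i+1}V_{i+1}$ for $i<m$, the second sum in
\eqref{eqn: Main} vanishes, and
\[ \omega=-\sum_{i=1}^m z_{i-1}\,df_i\wedge df_i'.\]
For $m=3$ the variety is singular at the point where $f_2=-1$ and
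$f_1=f_3=f_1'=f_2'=f_3'=0$. The expression
\[ \omega=-df_1\wedge df_1'-f_1'\,df_2\wedge df_2'
-(f_1'f_2'-1)\,df_3\wedge df_3'\]
is regular there, as everywhere else.

\subsection{Rank two}

Take $B=\left[\begin{smallmatrix}0&b\\-c&0\end{smallmatrix}\right]$ with $b,c>0$
and $(D_1,D_2)=(c,b)$, so that $\omega=bc\,\dlog f_1\wedge\dlog f_2$. Put
$h=f_1f_1'=1+f_2^b$. Then $a_1=1$, $a_2=(f_1')^c$ and $1+a_1U_1-a_2V_2=h-h^c$,
which gives
\[ \omega=-c\,df_1\wedge df_1'-b\,(f_1')^c\,df_2\wedge df_2'
-bc\,f_1'f_2^{b-1}\Big(\sum_{r=0}^{c-2}h^r\Big)df_1\wedge df_2.\]
The affine type $\widetilde{A}(1,1)$ is the case $b=c=2$.

\subsection{The Markov cluster algebra}

Take $n=m=3$ and $B_{12}=B_{23}=B_{31}=2$, with $B$ skew-symmetric. This algebra
is graded with every cluster variable in degree $1$, so no exchange monomial is
invertible modulo a cluster variable. Thus Lemma \ref{lemma: Inverse} has no
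analogue, and indeed $\omega$ is not regular in this case \cite[\S6.4]{Mul11}.

\end{document}
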